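\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\PP{\mathbb{P}}\def\CC{\mathbb{C}}\def\OO{\mathbb{O}}
\def\ZZ{\mathbb{Z}}\def\QQ{\mathbb{Q}}\def\cC{{\mathcal C}}

\title{The Cayley Grassmannian in one chart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Manivel's theorem that the four dimensional unital
subalgebras of the complex octonions form a smooth irreducible spherical
$G_2$-variety of dimension eight, with three orbits. One affine chart reduces
the whole statement to the classification of binary quadratic forms. We also
deduce his presentation of the rational cohomology ring from a single cubic
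identity.
\end{abstract}

\section{Introduction}

Two octonions $x$ and $y$ generate a subalgebra which is spanned by $1,x,y,xy$.
In general this subalgebra is a copy of the quaternions. Over the complex
numbers it may degenerate while keeping dimension four. The four dimensional
subalgebras of the complex octonion algebra $\OO$ that contain $1$ are
parametrized, through their imaginary parts, by a closed subvariety $CG$ of
$G(3,7)$, known as the Cayley Grassmannian. The purpose of this note is to show
that pairs of generators give quick access to its geometry, and in particular to
the main result of \cite{m1}.

\begin{theorem}[Manivel]\label{main}
The Cayley Grassmannian is smooth, irreducible and eight dimensional. It is the
union of three orbits of $G_2=Aut(\OO)$, and it is spherical: a Borel subgroup
of $G_2$ has a dense orbit in it.
\end{theorem}

The proof in \cite{m1} has four steps. The subalgebras are classified case by
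case, using the transitivity of $G_2$ on null-planes. Smoothness comes from a
description of $CG$ as the zero locus of a general section of a vector bundle.
Connectedness comes from a Koszul complex and Bott's theorem. Finally the generic
stabilizer is computed, and found in Kr\"amer's list of spherical subgroups
\cite{kr}.

We need none of these steps. The point is that even the most degenerate
subalgebra has two generators, and that they can be deformed freely. This
provides it with a neighbourhood isomorphic to $\CC^8$, which meets every orbit
by Borel's fixed point theorem. Five elementary operations then show that a
subalgebra in this neighbourhood is determined, up to a unipotent group, by the
Gram matrix of its two generators. The three orbits correspond to the three
possible ranks of this matrix, and sphericity amounts to the Gram--Schmidt
process in a plane.

The second theorem of \cite{m1} also has a short proof. Let $U$ be the
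tautological rank three bundle on $CG$. Let $\sigma_1=c_1(U^*)$ be the hyperplane
class, and let $\sigma_2=c_2(U^*)$. A {\it Schubert class} of $CG$ is the class of
the closure of a Bia{\l}ynicki-Birula cell.

\begin{theorem}[Manivel]\label{ring}
The class $\sigma_2$ is a Schubert class, and
$H^*(CG,\QQ)=\QQ[\sigma_1,\sigma_2]/\langle R_5,R_6\rangle$, where
$$R_5=\sigma_1^5-5\sigma_1^3\sigma_2+6\sigma_1\sigma_2^2,\qquad
R_6=16\sigma_2^3-27\sigma_1^2\sigma_2^2+9\sigma_1^4\sigma_2.$$
\end{theorem}

The original argument goes through the tangent weights at the torus fixed points,
the graph of invariant curves, and an inductive computation of all the equivariant
Schubert classes. We keep from it the list of fixed points and the idea of
localizing, but we localize only once, to check that
$4c_3(U^*)=3\sigma_1\sigma_2-\sigma_1^3$. The two relations then express that the
quotient bundle has rank four, and a standard socle argument shows that there are
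no others.

The variety $CG$ occurs earlier in Ruzzi's work on symmetric varieties of Picard
number one \cite{ru}. Akbulut and Can \cite{ac} gave its equations and Betti
numbers. The classification of subalgebras is taken up again in \cite{m2}, and is
carried out over any field by Knarr and Stroppel \cite{ks}. Two earlier ideas are
close to our approach. First, Guseva \cite[Appendix A]{gu} studied the
correspondence between planes and the subalgebras that contain them; with the
smoothness of $CG$ already at hand, she identified it with a blow-up of $G(2,7)$.
Second, the method of splitting a chart around the closed orbit into a unipotent
group and a slice is that of De Concini and Procesi \cite{dp} and of Brion, Luna
and Vust \cite{blv}; it is applied to symmetric varieties in \cite{ru}. Here the
chart and the slice are written down by hand, and no result of these papers is
used.

\section{Subalgebras with two generators}

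\subsection{Background on $\OO$ and $G_2$}

The ground field is $\CC$. The facts recalled in this subsection are classical,
see \cite[Chapters 1 and 2]{sv} and \cite[Lecture 22]{fh}.

\subsubsection{The cross product}

Let $q$ be the norm of $\OO$, with polarization normalized by $q(x,x)=q(x)$, and
let $V=1^\perp$ be the space of imaginary octonions. For $x,y\in V$ we have
$$xy=-q(x,y)+x\times y,$$
where $x\times y\in V$ is skew-symmetric in $x$ and $y$. Therefore
$$CG=\{A\in G(3,V),\; A\times A\subset A\},$$
a closed subset that we endow with its reduced structure. Taking the imaginary
and real parts of the alternative law $x(xy)=-q(x)y$, and expanding
$q(xy)=q(x)q(y)$, we get
\begin{gather}
x\times(x\times y)=q(x,y)x-q(x)y, \label{alt}\\
q(x,x\times y)=0,\qquad q(x\times y)=q(x)q(y)-q(x,y)^2. \label{norm}
\end{gather}
By (\ref{alt}) and skew-symmetry, for any $x,y\in V$ the linear span
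$$A(x,y)=\langle x,\,y,\,x\times y\rangle$$
is closed under the cross product.

\subsubsection{Weights}

In Zorn's model, an octonion is a matrix
$\left(\begin{smallmatrix}a&v\\ f&b\end{smallmatrix}\right)$ with $a,b\in\CC$,
$v\in\CC^3$ and $f\in(\CC^3)^*$. Its norm is $ab-f(v)$, and
$$\begin{pmatrix}a&v\\ f&b\end{pmatrix}\begin{pmatrix}a'&v'\\ f'&b'\end{pmatrix}=
\begin{pmatrix}aa'+f'(v)&av'+b'v-f\wedge f'\\ a'f+bf'+v\wedge v'&bb'+f(v')\end{pmatrix}.$$
The group $SL_3$ acts by automorphisms, and its diagonal torus $T$ is a maximal
torus of the connected group $G_2$. Let $\Delta=\{\alpha,\beta,\gamma\}$ be the set
of weights of $\CC^3$, so that $\alpha+\beta+\gamma=0$. Then $V$ has a basis of
weight vectors
$$\begin{array}{c|ccccccc}
\text{vector}&u_3&u_2&u_1&u_0&u_{-1}&u_{-2}&u_{-3}\\ \hline
\text{weight}&\alpha+\beta&\beta&\alpha&0&-\alpha&-\beta&-\alpha-\beta
\end{array}$$
which we scale so that $q(u_i,u_j)$ is $1$ if $i+j=0$, and $0$ otherwise. Write
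$V_\mu$ for the weight spaces, with $V_\mu=0$ if $\mu$ is not a weight. Zorn's
formula shows that
\begin{equation}\label{prod}
V_\mu\times V_\nu=V_{\mu+\nu}\qquad\text{for any two distinct weights $\mu,\nu$ of $V$.}
\end{equation}
The index of $u_i$ is a linear function of its weight. Hence $u_i\times u_j$ is a
multiple of $u_{i+j}$ (zero if $|i+j|>3$), and $u_1\times u_2$ is a non zero
multiple of $u_3$.

As positive roots of $G_2$ we choose
$$\beta-\alpha,\quad \alpha,\quad \beta,\quad \alpha+\beta,\quad 2\alpha+\beta,\quad \alpha+2\beta.$$
They define a Borel subgroup $B$, with opposite $B^-$. For a root $\rho$, let
$X_\rho$ be a root vector. Since the weights of $V$ have multiplicity one, each
$\rho$-string in $V$ is an irreducible $\mathfrak{sl}_2$-module, so that
\begin{equation}\label{root}
X_\rho V_\mu=V_{\mu+\rho}\qquad\text{for any weight $\mu$ of $V$.}
\end{equation}

\subsection{The chart}

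Decompose $V$ as the direct sum of
$$A_0=\langle u_1,u_2,u_3\rangle=A(u_1,u_2)\qquad\text{and}\qquad
M=\langle u_0,u_{-1},u_{-2},u_{-3}\rangle.$$
The set $\cC=\{A\in CG,\; A\cap M=0\}$ is an open neighbourhood of $A_0$ in $CG$.

\begin{proposition}\label{chart}
The map $(x,y)\mapsto A(x,y)$ is an isomorphism from
$(u_1+M)\times(u_2+M)\simeq\CC^8$ onto $\cC$.
\end{proposition}

{\it Proof.}
For $x\in u_1+M$ and $y\in u_2+M$, the vector $x\times y$ is the sum of
$u_1\times u_2$ and of a combination of the $u_k$ with $k\le 2$. So $x,y,x\times y$
project to a basis of $V/M$, and our map is a morphism to $\cC$.

Conversely, any $A\in\cC$ projects isomorphically to $V/M$. It therefore contains
a unique $x\in u_1+M$ and a unique $y\in u_2+M$, whose coefficients are among the
usual affine coordinates of $A$ on the Grassmannian. It also contains $x\times y$,
hence $A=A(x,y)$. This is the inverse morphism.
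$\Box$

\begin{lemma}\label{borel}
Every non empty closed $G_2$-stable subset of $CG$ contains $A_0$.
\end{lemma}

{\it Proof.}
By Borel's theorem \cite[10.4]{bo}, a connected solvable group acting on a non
empty projective variety has a fixed point. So our subset contains a $B$-stable
space $A$. Being $T$-stable, $A$ is spanned by three of the $u_i$. The weights of
$u_{i+1}$ and $u_i$ differ by a positive root, so by (\ref{root}), if $A$ contains
$u_i$ with $i<3$, it contains $u_{i+1}$. Thus $A=A_0$.
$\Box$

\begin{corollary}\label{smooth}
$CG$ is smooth and irreducible, its dimension is eight, and each of its
$G_2$-orbits meets $\cC$.
\end{corollary}

{\it Proof.}
By Proposition \ref{chart}, $CG$ is smooth of dimension eight at $A_0$. Its
singular locus is closed and $G_2$-stable, hence empty by Lemma \ref{borel}. Its
irreducible components are $G_2$-stable since $G_2$ is connected. So they all pass
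through the smooth point $A_0$, and there is only one. Finally, the closure of an
orbit contains $A_0$, so the orbit itself meets the open set $\cC$.
$\Box$

\section{Orbits and binary quadratic forms}

\subsection{The Gram matrix}

Let $E=\langle u_1,u_2\rangle$. For $A=A(x,y)$ in $\cC$, the projection along $M$
identifies the plane $A\cap(E\oplus M)=\langle x,y\rangle$ with $E$. It carries $q$
to a quadratic form $s(A)\in S^2E^*$, whose matrix is the Gram matrix of $x,y$.
Explicitly, if
\begin{align*}
x&=u_1+x_0u_0+x_1u_{-1}+x_2u_{-2}+x_3u_{-3},\\
y&=u_2+y_0u_0+y_1u_{-1}+y_2u_{-2}+y_3u_{-3},
\end{align*}
then
$$q(x)=2x_1+x_0^2,\qquad q(x,y)=y_1+x_2+x_0y_0,\qquad q(y)=2y_2+y_0^2.$$
These three functions can replace the coordinates $x_1,y_1,y_2$. We thus have an
isomorphism
\begin{equation}\label{split}
(x_0,y_0,x_2,x_3,y_3;\,s):\ \cC\stackrel{\sim}{\longrightarrow}\CC^5\times S^2E^*.
\end{equation}

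Give degree one to both $\alpha$ and $\beta$. This grades the roots, and also $V$:
the part of degree one is $E$, and $M$ is the sum of the parts of degrees
$0,-1,-2$. Let $N\subset B^-$ be the group generated by the root subgroups of the
five roots of negative degree.

\begin{proposition}\label{gram}
The fibers of $s:\cC\rightarrow S^2E^*$ are the orbits of $N$ in $\cC$.
\end{proposition}

{\it Proof.}
Let $\rho$ be a root of degree $d>0$. Up to terms of degree at most $-d$, the
automorphism $\exp(tX_{-\rho})$ sends
$$x\mapsto x+tX_{-\rho}u_1,\qquad y\mapsto y+tX_{-\rho}u_2,$$
where the added vectors have degree $1-d$. So $N$ preserves $u_1+M$ and $u_2+M$.
As it preserves the product and the norm, it acts on $\cC$ by $nA(x,y)=A(nx,ny)$
and leaves $s$ invariant. By (\ref{root}) the added vectors are, up to non zero
scalars, as follows.
$$\begin{array}{c|ccccc}
\rho&\alpha&\beta&\alpha+\beta&2\alpha+\beta&\alpha+2\beta\\ \hline
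X_{-\rho}u_1&u_0&0&u_{-2}&u_{-3}&0\\
X_{-\rho}u_2&0&u_0&u_{-1}&0&u_{-3}\\ \hline
\text{coordinate}&x_0&y_0&x_2&x_3&y_3
\end{array}$$
Apply these five subgroups from left to right, each time choosing $t$ so that the
coordinate in the last row becomes zero. No step disturbs a coordinate cancelled
earlier: the table shows this for the added vectors, and the neglected terms have
too low a degree. We reach the point $(0;s(A))$ of (\ref{split}), which only depends
on $s(A)$.
$\Box$

\subsection{The three orbits}

Let $L$ be the group generated by $T$ and the root subgroups of
$\pm(\beta-\alpha)$. It preserves the grading of $V$, hence $E$, $M$ and $\cC$, and
the map $s$ is $L$-equivariant. On $E$, the torus $T$ induces all the invertible
diagonal matrices, and by (\ref{root}) the two root subgroups induce the elementary
matrices. Therefore $L$ maps onto $GL(E)$, and $L\cap B^-$ maps onto the stabilizer
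of the line $\CC u_1$.

\begin{proposition}\label{orbits}
There are exactly three $G_2$-orbits in $CG$. They consist of the spaces on which
$q$ has rank $3$, $1$ and $0$, and their dimensions are $8$, $7$ and $5$
respectively.
\end{proposition}

{\it Proof.}
Let $A=A(x,y)\in\cC$. By (\ref{norm}), the matrix of $q|_A$ in the basis
$x,y,x\times y$ is
$$\begin{pmatrix}s(A)&0\\ 0&\det s(A)\end{pmatrix}.$$
Its rank, which is a $G_2$-invariant of $A$, is $3$, $1$ or $0$ according as $s(A)$
has rank $2$, $1$ or $0$. All three cases occur by (\ref{split}). Binary forms of the
same rank are $GL(E)$-equivalent. So if two points of $\cC$ have the same rank, an
element of $L$ moves the first one to the fiber of $s$ through the second one, and
they are conjugate by Proposition \ref{gram}. Since every orbit meets $\cC$, there
are three orbits. The binary forms of rank $2,1,0$ make up sets of dimension
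$3,2,0$, and (\ref{split}) gives the dimensions.
$\Box$

\begin{proposition}\label{spherical}
The Borel subgroup $B^-$ has a dense orbit in $CG$.
\end{proposition}

{\it Proof.}
Consider the non degenerate quadratic forms on $E$ for which $u_1$ is not
isotropic. Each of them has an orthonormal basis whose first vector lies in
$\CC u_1$, so they form a single open orbit of $L\cap B^-$. By Proposition
\ref{gram}, the preimage of this orbit under $s$ is contained in one orbit of
$B^-$. This preimage is a non empty open subset of the irreducible variety $CG$.
$\Box$

\medskip
Corollary \ref{smooth} and Propositions \ref{orbits} and \ref{spherical} prove
Theorem \ref{main}.

\medskip\noindent{\it Remark}.
The three orbits are represented by $\langle u_1,u_0,u_{-1}\rangle$,
$\langle u_3,u_2,u_0\rangle$ and $A_0$. In $\cC$ the complement of the open orbit is
given by $\det s=0$, so it is the product of $\CC^5$ with a two dimensional
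quadratic cone. This recovers the description of its singularities in \cite{m1}.

\section{Fixed points and cohomology}

We use two general results about a torus $T$ acting on a smooth projective variety
$X$ with finitely many fixed points.
\begin{enumerate}
\item Choose a one-parameter subgroup with the same fixed points. The points
attracted to a fixed point $p$ as $t\rightarrow 0$ form an affine cell, whose tangent
space at $p$ is the positive weight part of $T_pX$. The classes of the closures of
these cells form a basis of $H^*(X,\ZZ)$ \cite{bb1,bb2}.
\item The restriction map $H_T^*(X,\QQ)\rightarrow H_T^*(X^T,\QQ)$ is injective
\cite{br}.
\end{enumerate}

\subsection{A cubic relation}

\begin{lemma}\label{fixed}
The $T$-fixed points of $CG$ are the spaces whose set of weights is
$$\pm\{\mu,\nu,\mu+\nu\}\quad(\mu,\nu\in\Delta,\ \mu\ne\nu)\qquad\text{or}\qquad
\{0,\mu,-\nu\}\quad(\mu,\nu\in\Delta).$$
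In particular $H^*(CG,\QQ)$ has dimension $6+9=15$.
\end{lemma}

{\it Proof.}
By (\ref{prod}), we look for the triples of weights that contain the sum of two
distinct members whenever this sum is a weight. If such a triple contains two
elements of $\Delta$, or two of $-\Delta$, it is of the first type. Otherwise it is
of the second type. Conversely all these triples qualify, since $2\mu+\nu$ and
$\mu-\nu$ are not weights of $V$ for $\mu\ne\nu$ in $\Delta$.
$\Box$

\begin{proposition}\label{cubic}
In $H^*(CG,\QQ)$ we have $4c_3(U^*)=3\sigma_1\sigma_2-\sigma_1^3$.
\end{proposition}

{\it Proof.}
Let $\kappa=\frac12(\alpha^2+\beta^2+\gamma^2)\in H_T^*(\mathrm{pt},\QQ)$. Then
$\kappa=\mu^2+\mu\nu+\nu^2$ for any $\mu\ne\nu$ in $\Delta$. We claim that the
equivariant Chern classes $c_i$ of $U^*$ satisfy
$$c_1^3-3c_1c_2+4c_3=\kappa c_1.$$
It is enough to check this at each fixed point. If $\lambda_1,\lambda_2,\lambda_3$
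are its weights, the claim reads
$$\lambda_1^3+\lambda_2^3+\lambda_3^3+\lambda_1\lambda_2\lambda_3
=\kappa(\lambda_1+\lambda_2+\lambda_3).$$
For the first type, both sides equal $\pm2(\mu+\nu)(\mu^2+\mu\nu+\nu^2)$. For the
second type, both sides equal $\mu^3-\nu^3$. Since $\kappa$ maps to zero in ordinary
cohomology, the statement follows.
$\Box$

\subsection{The presentation}

\begin{proposition}\label{pres}
The ring $H^*(CG,\QQ)$ is generated by $\sigma_1$ and $\sigma_2$, with defining
relations $R_5$ and $R_6$. Its even Betti numbers are $1,1,2,2,3,2,2,1,1$.
\end{proposition}

{\it Proof.}
The Chern classes $h_k$ of the quotient bundle $V/U$ satisfy
$$h_k=\sigma_1h_{k-1}-\sigma_2h_{k-2}+c_3(U^*)h_{k-3}\qquad (k>0).$$
With Proposition \ref{cubic} this gives $h_1=\sigma_1$, $h_2=\sigma_1^2-\sigma_2$, and
then
\begin{align*}
4h_3&=3\sigma_1^3-5\sigma_1\sigma_2, & 2h_4&=\sigma_1^4-3\sigma_1^2\sigma_2+2\sigma_2^2,\\
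4h_5&=R_5, & 16h_6&=\sigma_1R_5-R_6.
\end{align*}
As $V/U$ has rank four, $h_5=h_6=0$. Regarding $\sigma_1,\sigma_2$ as variables of
degrees $1$ and $2$, we obtain a ring homomorphism
$$\varphi:\ R=\QQ[\sigma_1,\sigma_2]/\langle R_5,R_6\rangle\longrightarrow H^*(CG,\QQ).$$

Now $R_5=\sigma_1(\sigma_1^2-2\sigma_2)(\sigma_1^2-3\sigma_2)$, and modulo these three
factors $R_6$ becomes $16\sigma_2^3$, $-2\sigma_2^3$ and $16\sigma_2^3$. So $R_5$ and
$R_6$ are coprime, and $R$ is a complete intersection with Hilbert series
$$\frac{(1-t^5)(1-t^6)}{(1-t)(1-t^2)}=(1+t+t^2+t^3+t^4)(1+t^2+t^4).$$
It has dimension $15$ and top degree $8$. An Artinian complete intersection is
Gorenstein \cite[Chapter 21]{ei}: its socle is one dimensional, so every non zero
ideal of $R$ contains the whole degree eight part. But $\varphi(\sigma_1^8)\ne0$,
since $\sigma_1$ is ample and $CG$ has dimension eight. Hence $\varphi$ is injective,
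and by Lemma \ref{fixed} it is bijective.
$\Box$

\subsection{The Schubert class $\sigma_2$}

It remains to identify $\sigma_2$ with the class of a cell. The one-parameter
subgroup of $T$ acting by $u_i\mapsto t^{-i}u_i$ has the same fixed points as $T$ in
$G(3,V)$, namely the $p_{i,j,k}=\langle u_i,u_j,u_k\rangle$ with $i>j>k$. Its cells
are the usual Schubert cells $\Sigma_{i,j,k}$, of codimension $6-i-j-k$. The cells of
$CG$ are the intersections $\Sigma_{i,j,k}\cap CG$ for $p_{i,j,k}\in CG$.

\begin{proposition}
The closure of the cell $\Sigma_{3,1,0}\cap CG$ has class $\sigma_2$.
\end{proposition}

{\it Proof.}
The codimension of a cell is the dimension of the negative weight part of the
tangent space at its fixed point, so it cannot be larger in $CG$ than in $G(3,V)$.
By Lemma \ref{fixed}, the points $p_{3,2,1}$, $p_{3,2,0}$, $p_{3,2,-1}$, $p_{3,1,0}$
belong to $CG$. Their cells in $CG$ have codimension at most $0,1,2,2$. Since the
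first even Betti numbers are $1,1,2$, these bounds are equalities, and all the other
cells have codimension at least three. In particular, at $p_{3,1,0}$ the tangent
spaces to $CG$ and $G(3,V)$ have the same negative part. This means that $CG$ is
transverse to $\Sigma_{3,1,0}$ at this point.

The closure of $\Sigma_{3,1,0}$ is the union of the $\Sigma_{i,j,k}$ with $j\le1$. It
is the special Schubert variety where the coordinates along $u_3$ and $u_2$ become
dependent as sections of $U^*$, and its class is $c_2(U^*)$. It meets $CG$ along the
cell $\Sigma_{3,1,0}\cap CG$, generically transversely, and along cells of higher
codimension. This implies the claim.
$\Box$

\medskip
This completes the proof of Theorem \ref{ring}. The point $p_{3,1,0}$ has weights
$0,\alpha,-\gamma$, so our $\sigma_2$ is the class with the same name in \cite{m1}.
The equality $\sigma_2=c_2(U^*)$ agrees with the restriction formulas of that paper,
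as corrected in \cite{bm}.

\subsection{Concluding remarks}

The relations $R_5$ and $R_6$ force the intersection numbers
$\sigma_1^8,\sigma_1^6\sigma_2,\ldots,\sigma_2^4$ to be proportional to
$182,82,38,18,9$. Two general vectors of $V$ lie in exactly one point of $CG$, so
$h_4^2=1$, and this makes the proportionality factor equal to one. We thus recover
the degree $182$ found in \cite{m1}.

The resemblance between the cohomology rings of $CG$ and $G(2,6)$ is pointed out in
\cite{m1}. Proposition \ref{chart} gives a geometric link between the two varieties:
the map $A\mapsto A\cap(E\oplus M)$ identifies $\cC$ with the big cell of
$G(2,E\oplus M)\simeq G(2,6)$.

\begin{thebibliography}{BLV}

\bibitem[AC]{ac} Akbulut S., Can M.B., {\it Complex $G_2$ and associative
Grassmannian}, arXiv:1512.03191.

\bibitem[BM]{bm} Benedetti V., Manivel L., {\it The small quantum cohomology of the
Cayley Grassmannian}, arXiv:1907.07511.

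\bibitem[BB1]{bb1} Bia{\l}ynicki-Birula A., {\it Some theorems on actions of algebraic
groups}, Annals of Math. {\bf 98} (1973), 480--497.

\bibitem[BB2]{bb2} Bia{\l}ynicki-Birula A., {\it Some properties of the decompositions
of algebraic varieties determined by actions of a torus}, Bull. Acad. Polon. Sci.
{\bf 24} (1976), 667--674.

\bibitem[Bo]{bo} Borel A., Linear algebraic groups, second edition, Springer 1991.

\bibitem[Br]{br} Brion M., {\it Equivariant cohomology and equivariant intersection
theory}, in Representation theories and algebraic geometry, 1--37, Kluwer 1998.

\bibitem[BLV]{blv} Brion M., Luna D., Vust T., {\it Espaces homog\`enes sph\'eriques},
Invent. Math. {\bf 84} (1986), 617--632.

\bibitem[DP]{dp} De Concini C., Procesi C., {\it Complete symmetric varieties}, in
Invariant theory, 1--44, Lecture Notes in Math. {\bf 996}, Springer 1983.

\bibitem[Ei]{ei} Eisenbud D., Commutative algebra with a view toward algebraic
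geometry, Springer 1995.

\bibitem[FH]{fh} Fulton W., Harris J., Representation theory, a first course,
Springer 1991.

\bibitem[Gu]{gu} Guseva L., {\it On the derived category of the Cayley Grassmannian},
arXiv:2206.14525.

\bibitem[KS]{ks} Knarr N., Stroppel M.J., {\it Subalgebras of octonion algebras},
arXiv:2303.00335.

\bibitem[Kr]{kr} Kr\"amer M., {\it Sph\"arische Untergruppen in kompakten
zusammenh\"angenden Liegruppen}, Compositio Math. {\bf 38} (1979), 129--153.

\bibitem[M1]{m1} Manivel L., {\it The Cayley Grassmannian}, arXiv:1602.02127.

\bibitem[M2]{m2} Manivel L., {\it BRIDGES Lectures: $G_2$ in action, and a mathematical
theory of exceptions}, arXiv:2508.12757.

\bibitem[Ru]{ru} Ruzzi A., {\it Geometrical description of smooth projective symmetric
varieties with Picard number one}, arXiv:0812.2096.

\bibitem[SV]{sv} Springer T.A., Veldkamp F.D., Octonions, Jordan algebras and
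exceptional groups, Springer 2000.

\end{thebibliography}

\end{document}
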